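\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{indentfirst}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{A short proof of automatic quasiconvexity\\ at conformal matrices}}
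\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guerra and Kristensen showed that non-negative, isotropic, positively $p$-homogeneous rank-one convex integrands on $\R^{2\times2}$ are quasiconvex at conformal matrices, assuming for $p<2$ that the Burkholder integrand is quasiconvex. We prove this theorem using convexity along only two rank-one lines. A midpoint inequality on the first settles the case $p\geq 2$, and a tangent line on the second then settles the case $p<2$. The same argument gives, in every dimension, their polyconvexity theorem and the extremality of the Burkholder integrand.
\end{abstract}

\section{Introduction}

Let $n\geq 2$, let $\Omega\subset\R^n$ be a bounded domain and let $F\colon\R^{n\times n}\to\R$ be a locally bounded Borel function. Since the work of Morrey \cite{Morrey}, the existence theory for minimizers of $\int_\Omega F(\D u)\dx$ has rested on the following notion: $F$ is \textit{quasiconvex} at $A$ if
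$$F(A)\leq \fint_\Omega F(A+\D\varphi)\dx\qquad\text{for all }\varphi\in W^{1,\infty}_0(\Omega,\R^n).$$
This inequality is hard to test directly. It holds if $F$ is \textit{polyconvex} at $A$, meaning that some convex function of the minors lies below $F$ and equals $F$ at $A$. If it holds at every $A$, then $F$ is \textit{rank-one convex}, meaning convex on each line whose direction has rank one. \v Sver\'ak \cite{Sverak} showed that the converse fails for $n\geq 3$.

Guerra and Kristensen \cite{GK} found a partial converse for integrands which are \textit{positively $p$-homogeneous} and \textit{isotropic}, that is,
$$F(tA)=t^pF(A),\qquad F(QAR)=F(A)\qquad\text{for all }t>0\text{ and }Q,R\in\SO(n).$$
Their result involves the conformal cone $\CO(n)\equiv\{tQ:t\in\R,\ Q\in\mathrm O(n)\}$ and the \textit{Burkholder integrand} \cite{Burkholder84,Iwaniec}
$$B_p(A)\equiv\left(\Big|1-\frac np\Big|\,|A|^n+\det A\right)|A|^{p-n},\qquad p\geq\frac n2,$$
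where $|A|$ is the operator norm and $B_p(0)\equiv0$.

\begin{conj}[Iwaniec]\label{conj}
For $n=2$, the integrand $B_p$ is quasiconvex at every matrix.
\end{conj}

The aim of this note is to give a short proof of their main theorem, \cite[Theorem 1.2]{GK}.

\begin{thm}[Guerra--Kristensen]\label{thm:qc}
Let $p>1$ and let $F\colon\R^{2\times2}\to[0,+\infty)$ be rank-one convex, isotropic and positively $p$-homogeneous. If $p<2$, assume Conjecture \ref{conj}. Then $F$ is quasiconvex at every point of $\CO(2)$.
\end{thm}

\begin{remark}[Status of the conjecture]
Conjecture \ref{conj} is proved in the recent preprint of Agazzi et al.\ \cite[Corollary 2]{Agazzi}, which makes Theorem \ref{thm:qc} unconditional. We use nothing from that work. Here, exactly as in \cite{GK}, the conjecture is a hypothesis of the theorem.
\end{remark}

The method also yields the stronger statement for large $p$, \cite[Theorem 1.3]{GK}.

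\begin{thm}[Guerra--Kristensen]\label{thm:pc}
Let $p\geq n$ and let $F\colon\R^{n\times n}\to[0,+\infty)$ be rank-one convex, isotropic and positively $p$-homogeneous. Then $F$ is polyconvex at every point of $\CO(n)$.
\end{thm}

The proof of Theorem \ref{thm:qc} in \cite{GK} bounds $F$ from below in two unrelated ways. For $p\geq2$, the integrand is smoothed, the Baker--Ericksen inequalities are derived, and a change of variables turns them into \v Silhav\'y's monotonicity theorem \cite{Silhavy99,Silhavy02}. This bounds $F$ by a power of the determinant. For $p\leq2$, one takes Jensen's inequality for rank-one convex integrands along radial stretchings, shows that $B_p$ gives equality for a class of such maps, and tests with power maps. This bounds $F$ by a multiple of $B_p$. The second argument goes back to Astala, Iwaniec, Prause and Saksman \cite{AIPS}, and it is also the one used in the later paper \cite{AFGKK}.

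We use the same two bounds. Our observation is that \textit{the second is the tangent line to the first}, while the first needs only one midpoint inequality. Thus the smoothing, the Baker--Ericksen inequalities, the monotonicity theorem and the radial stretchings can all be dropped. The only outside facts we need are the singular value decomposition and the fact that the determinant is a null Lagrangian.

The individual devices have precedents. Lemmas \ref{lemma:shear} and \ref{lemma:shearn} are known special cases of \v Silhav\'y's theorem; see also \cite{Mizel}. That an isotropic integrand is even along a simple shear is classical, and it is used in the proof of \cite[Proposition 3.2]{GK}; see also \cite{GMN}. The triangular blocks in Lemma \ref{lemma:shearn} are those of the geometric mean decomposition \cite{JHL}. Finally, reducing to one variable by homogeneity and comparing with a tangent line is familiar from the derivation of Burkholder's function in martingale theory \cite{Burkholder91}.

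The note is organized as follows. Section \ref{sec:notation} fixes notation, Section \ref{sec:plane} contains the whole proof of Theorem \ref{thm:qc}, and Section \ref{sec:higher} treats Theorem \ref{thm:pc} and the extremality of $B_p$ in any dimension.

\section{Notation}\label{sec:notation}

We write $t^+\equiv\max\{t,0\}$, $\Id$ for the identity matrix and $\overline{\Id}\equiv\diag(1,\dots,1,-1)$. The sum of the squares of the entries of $A$ is denoted by $\|A\|^2$. By the singular value decomposition, each $A\in\R^{n\times n}$ can be written as
\begin{equation}\label{eq:svd}
A=Q\diag(\lambda_1,\dots,\lambda_n)R,\qquad Q,R\in\SO(n),\quad |A|=\lambda_1\geq\dots\geq\lambda_{n-1}\geq|\lambda_n|.
\end{equation}
When $n=2$ we have $\lambda_1\pm\lambda_2=(\|A\|^2\pm2\det A)^{1/2}$. Hence, for $A,B\in\R^{2\times2}$,
\begin{equation}\label{eq:orbit}
\det A=\det B\ \text{ and }\ \|A\|=\|B\|\quad\implies\quad B=QAR\ \text{ for some }Q,R\in\SO(2).
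\end{equation}

\section{Simple shears and automatic quasiconvexity}\label{sec:plane}

\subsection{A midpoint and a tangent line}

\begin{lemma}[Midpoint]\label{lemma:shear}
Let $F\colon\R^{2\times2}\to\R$ be rank-one convex and isotropic. If $\det A=s^2$ with $s>0$, then $F(A)\geq F(s\,\Id)$.
\end{lemma}

\begin{proof}
With $\lambda_1,\lambda_2$ as in \eqref{eq:svd}, the shears
$$S_\pm\equiv\begin{bmatrix}s&\pm(\lambda_1-\lambda_2)\\0&s\end{bmatrix}$$
satisfy $\det S_\pm=\det A$ and $\|S_\pm\|^2=2\lambda_1\lambda_2+(\lambda_1-\lambda_2)^2=\|A\|^2$. So $F(S_\pm)=F(A)$ by \eqref{eq:orbit}. Their difference has rank at most one and their midpoint is $s\,\Id$, whence $F(s\,\Id)\leq F(A)$.
\end{proof}

If $F$ is also positively $p$-homogeneous, the lemma reads
\begin{equation}\label{eq:det}
F(A)\geq F(\Id)(\det A)^{p/2}\qquad\text{whenever }\det A>0.
\end{equation}

\begin{lemma}[Tangent line]\label{lemma:tangent}
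Let $F\colon\R^{2\times2}\to\R$ be rank-one convex, isotropic and positively $p$-homogeneous, where $1<p\leq2$. Then $F\geq\frac p2F(\Id)B_p$.
\end{lemma}

\begin{proof}
The function $g(t)\equiv F(\diag(1,t))$ is convex on $\R$, and $g(t)\geq g(1)t^{p/2}$ for $t>0$ by \eqref{eq:det}. Thus, for any $t\in\R$ and all small $\e>0$,
$$g(t)-g(1)\geq\frac{g(1+\e(t-1))-g(1)}{\e}\geq g(1)\,\frac{(1+\e(t-1))^{p/2}-1}{\e}.$$
Letting $\e\to0$ gives $g(t)\geq g(1)\big(1+\frac p2(t-1)\big)$. For $A\neq0$, isotropy, homogeneity and \eqref{eq:svd} now yield
$$F(A)=|A|^p\,g\Big(\frac{\det A}{|A|^2}\Big)\geq F(\Id)\,|A|^p\Big(1-\frac p2+\frac p2\,\frac{\det A}{|A|^2}\Big)=\frac p2F(\Id)B_p(A).$$
At $A=0$ both sides vanish, by homogeneity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qc}}

\begin{proof}
Set
$$G(A)\equiv\begin{cases}\big((\det A)^+\big)^{p/2}&\text{if }p\geq2,\\[2pt] \frac p2B_p(A)&\text{if }p<2.\end{cases}$$
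Then $G(\Id)=1$ and $F\geq F(\Id)G$. This follows from \eqref{eq:det} and $F\geq0$ if $p\geq2$, and from Lemma \ref{lemma:tangent} if $p<2$. Moreover, $G$ is quasiconvex at $\Id$. For $p<2$ this holds by hypothesis. For $p\geq 2$ it is Jensen's inequality for the convex function $t\mapsto(t^+)^{p/2}$, since $\fint_\Omega\det(\Id+\D\varphi)\dx=1$. As $F(\Id)\geq0$, we obtain
$$\fint_\Omega F(\Id+\D\varphi)\dx\geq F(\Id)\fint_\Omega G(\Id+\D\varphi)\dx\geq F(\Id)\qquad\text{for all }\varphi\in W^{1,\infty}_0(\Omega,\R^2).$$

Now let $A\in\CO(2)\setminus\{0\}$. Since $A\,\SO(2)A^{-1}=\SO(2)$, the integrand $X\mapsto F(AX)$ satisfies the same hypotheses as $F$. Applying the last display to this integrand and to $A^{-1}\varphi$ shows that $F$ is quasiconvex at $A$. Finally, $F$ is quasiconvex at $0$ because $F\geq0=F(0)$.
\end{proof}

\begin{remark}[What was used]
By homogeneity we may take $s=1$ in Lemma \ref{lemma:shear}. So rank-one convexity is needed only on the two lines $\Id+\R\,e_1\otimes e_2$ and $\Id+\R\,e_2\otimes e_2$.
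\end{remark}

\section{Higher dimensions}\label{sec:higher}

\subsection{Polyconvexity}

In dimension $n$ we repeat the shear, adjusting one singular value at a time.

\begin{lemma}\label{lemma:shearn}
Let $F\colon\R^{n\times n}\to\R$ be rank-one convex and isotropic. If $\det A=s^n$ with $s>0$, then $F(A)\geq F(s\,\Id)$.
\end{lemma}

\begin{proof}
By \eqref{eq:svd} we may assume that $A$ is diagonal with positive diagonal entries. Unless $A=s\,\Id$, two of these entries satisfy $a>s>b$. The matrices
$$S_\pm\equiv\begin{bmatrix}s&\pm\tau\\0&ab/s\end{bmatrix},\qquad\tau\equiv\frac1s\sqrt{(a^2-s^2)(s^2-b^2)},$$
have $\det S_\pm=ab$ and $\|S_\pm\|^2=a^2+b^2$. Let $A_\pm$ be obtained from $A$ by putting $S_\pm$ in place of the principal $2\times2$ submatrix containing $a$ and $b$. Extending the rotations in \eqref{eq:orbit} by the identity in the other coordinates, we see that $F(A_\pm)=F(A)$. Since $A_+-A_-$ has rank one, the midpoint $A'$ of $A_+$ and $A_-$ satisfies $F(A')\leq F(A)$. Now $A'$ is again positive and diagonal with determinant $s^n$, and it has more diagonal entries equal to $s$ than $A$ has. After finitely many such steps we reach $s\,\Id$.
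\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
At $0$ the zero function is the required minorant. Let $A\in\CO(n)\setminus\{0\}$. As before, $F(A\,\cdot)$ satisfies the same hypotheses as $F$. We apply Lemma \ref{lemma:shearn} to it at $A^{-1}X$ when $\det(A^{-1}X)>0$, and we use $F\geq0$ otherwise. By homogeneity this gives
$$F(X)\geq F(A)\left(\Big(\frac{\det X}{\det A}\Big)^{+}\right)^{p/n}\qquad\text{for all }X\in\R^{n\times n}.$$
Equality holds at $X=A$, and the right-hand side is a convex function of $\det X$ because $p\geq n$ and $F(A)\geq 0$.
\end{proof}

\subsection{Extremality of the Burkholder integrand}

We end by noting that the tangent line also recovers \cite[Theorem 4.2]{GK} in full.

\begin{cor}
Let $p\geq\frac n2$ and let $F\colon\R^{n\times n}\to\R$ be rank-one convex and positively $p$-homogeneous, with $F(A)$ depending only on $|A|$ and $\det A$. Then
\begin{equation}\label{eq:extremal}
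F(A)\geq\frac pnF(\Id)\left(\Big(\frac np-1\Big)|A|^n+\det A\right)|A|^{p-n}\qquad\text{for all }A\neq0.
\end{equation}
In particular, $F\geq B_p$ if $p\leq n$ and $F(\Id)=B_p(\Id)$, or if $p\geq n$ and $F(\overline\Id)=B_p(\overline\Id)$.
\end{cor}

\begin{proof}
The integrand $F$ is isotropic. By Lemma \ref{lemma:shearn}, the convex function $g(t)\equiv F(\diag(1,\dots,1,t))$ satisfies $g(t)\geq g(1)t^{p/n}$ for $t>0$. The difference quotients in the proof of Lemma \ref{lemma:tangent}, with $\frac pn$ in place of $\frac p2$, give $g(t)\geq g(1)\big(1+\frac pn(t-1)\big)$ for all $t\in\R$. Take $t=\det A/|A|^n\in[-1,1]$. Then $A$ and $|A|\diag(1,\dots,1,t)$ have the same norm and determinant, so $F(A)=|A|^pg(t)$ and \eqref{eq:extremal} follows.

If $p\leq n$ and $F(\Id)=B_p(\Id)=\frac np$, the right-hand side of \eqref{eq:extremal} is $B_p(A)$. If $p\geq n$ and $F(\overline\Id)=B_p(\overline\Id)=-\frac np$, we obtain $F(A)\geq B_p(A)$ by applying \eqref{eq:extremal} to $F(\overline\Id\,\cdot)$ at the matrix $\overline\Id A$. In both cases $F(0)=B_p(0)=0$.
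\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0.5pt}

\bibitem{Agazzi}
A.~Agazzi, K.~Astala, R.~Ba\~nuelos, et al.
Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform.
arXiv:2609.28311, 2026.

\bibitem{AFGKK}
K.~Astala, D.~Faraco, A.~Guerra, A.~Koski and J.~Kristensen.
The local Burkholder functional, quasiconvexity and Geometric Function Theory.
arXiv:2309.03495, 2023.

\bibitem{AIPS}
K.~Astala, T.~Iwaniec, I.~Prause and E.~Saksman.
A hunt for sharp $L^p$-estimates and rank-one convex variational integrals.
\textit{Filomat}, 29:245--261, 2015.

\bibitem{Burkholder84}
D.~L. Burkholder.
Boundary value problems and sharp inequalities for martingale transforms.
\textit{Ann. Probab.}, 12:647--702, 1984.

\bibitem{Burkholder91}
D.~L. Burkholder.
Explorations in martingale theory and its applications.
In \textit{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, pages 1--66. Springer, 1991.

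\bibitem{GMN}
I.-D. Ghiba, R.~J. Martin and P.~Neff.
Rank-one convexity implies polyconvexity in isotropic planar incompressible elasticity.
arXiv:1609.01339, 2016.

\bibitem{GK}
A.~Guerra and J.~Kristensen.
Automatic quasiconvexity of homogeneous isotropic rank-one convex integrands.
\textit{Arch. Ration. Mech. Anal.}, 245:479--500, 2022. Numbering as in arXiv:2112.10563.

\bibitem{Iwaniec}
T.~Iwaniec.
Nonlinear Cauchy--Riemann operators in $\R^n$.
\textit{Trans. Amer. Math. Soc.}, 354:1961--1995, 2002.

\bibitem{JHL}
Y.~Jiang, W.~W. Hager and J.~Li.
The geometric mean decomposition.
\textit{Linear Algebra Appl.}, 396:373--384, 2005.

\bibitem{Mizel}
V.~J. Mizel.
On the ubiquity of fracture in nonlinear elasticity.
\textit{J. Elasticity}, 52:257--266, 1998.

\bibitem{Morrey}
C.~B. Morrey.
Quasi-convexity and the lower semicontinuity of multiple integrals.
\textit{Pacific J. Math.}, 2:25--53, 1952.

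\bibitem{Silhavy99}
M.~\v Silhav\'y.
On isotropic rank 1 convex functions.
\textit{Proc. Roy. Soc. Edinburgh Sect. A}, 129:1081--1105, 1999.

\bibitem{Silhavy02}
M.~\v Silhav\'y.
Monotonicity of rotationally invariant convex and rank 1 convex functions.
\textit{Proc. Roy. Soc. Edinburgh Sect. A}, 132:419--435, 2002.

\bibitem{Sverak}
V.~\v Sver\'ak.
Rank-one convexity does not imply quasiconvexity.
\textit{Proc. Roy. Soc. Edinburgh Sect. A}, 120:185--189, 1992.

\end{thebibliography}
}

\end{document}
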